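\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\L{\mathcal L}\def\I{\mathcal I}\def\PP{\mathcal P}\def\KK{\mathbb K}
\def\MA{\mathrm{MA}}\def\Cp{\mathrm{Cap}}\def\vol{\mathrm{vol}\,}
\def\inte{\mathrm{int}\,}\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}
\def\e{\epsilon}\def\BB{\mathbf B}

\begin{document}
\title{The Chebotarev problem and the $S$-property in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cycles of least Monge--Amp\`ere capacity in a middle-dimensional homology class of a smooth affine variety. For curves this is the homological form of the generalized Chebotarev problem. In every dimension we prove that a polynomially convex, piecewise analytic cycle with continuous Green's function is a global minimizer as soon as it is stationary under Schiffer variations. When the normal derivatives of the Green's function are continuous, they define a convex body over each smooth point, and the cycle is minimal exactly when these bodies have barycenter zero. The cycle governs the Hankel determinants of generic weights, as in Stahl's theory, exactly when the bodies are centrally symmetric. The two conditions agree only on curves.
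\end{abstract}

\tableofcontents

\section{Introduction}
Much of the theory of Pad\'e approximation concerns the bilinear form $\int_\Gamma fg\,\eta$ on polynomials of large degree, where $\eta$ is a holomorphic differential. The form depends only on the homology class of the contour $\Gamma$, so the asymptotic analysis begins with the choice of a representative. The work of Stahl \cite{St} and of Gonchar and Rakhmanov \cite{GR} rests on the fact that four ways of making this choice agree:
\begin{itemize}
\item the contour has least capacity, that is, it solves a Chebotarev problem;
\item its capacity is stationary under small deformations;
\item its Green's function has equal normal derivatives on the two sides (the $S$-property);
\item its potential theory describes the orthogonal polynomials and Hankel determinants.
\end{itemize}
That the $S$-property implies global minimality goes back to Jenkins \cite{Je}; for stationarity see \cite{MR}. Building on Chirka \cite{Ch}, Bertola \cite{Ber} recently studied the first three properties on compact Riemann surfaces, with the fourth as motivation.

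The same questions arise for multiple integrals. Zakharyuta \cite{Za} extended P\'olya's inequality to $\C^d$: Hankel determinants are bounded in terms of the transfinite diameter of any set that carries the moment functional. G\"uny\"uz and Zakharyuta \cite{GZ} showed that the bound is attained on real sets, and Brown \cite{Br} uses transfinite diameters in the study of rational approximations to period integrals. Optimizing the bound over the cycle leads to the following problem.

\begin{problem}\label{prob}
Given a class of $d$-dimensional cycles in a smooth affine variety of complex dimension $d$, possibly with prescribed boundary, determine the representatives of least capacity. Do they govern the Hankel determinants?
\end{problem}

For $d\ge2$ the Green's function solves a nonlinear equation, and neither quadratic differentials nor the length--area method are available. I know of no earlier criterion for minimality in this setting.

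\paragraph{Summary of results.}
Sections \ref{setup} and \ref{cap} introduce the competing sets and their capacity. The cycles that we test for minimality are called \emph{tame} (Definition \ref{tame}). They include all polynomially convex subanalytic cycles with continuous Green's function $G$. Their competitors are arbitrary compact sets. The first result is Theorem \ref{main}.

\begin{quote}
\textbf{Theorem A.} A tame cycle whose capacity is stationary under Schiffer variations has least capacity in its entire homology class.
\end{quote}

The proof is quantitative. If some competitor has capacity smaller by a factor $e^{-\Lambda}$, then suitable smooth vector fields decrease the logarithm of the capacity at rate at least $\Lambda-\e$, for any $\e>0$.

In Section \ref{prop} we find the $S$-property. In coordinates in which the cycle is $\R^d\subset\C^d$, the normal derivative of $G$ at $x$ is the support function of a convex set $P(x)$. We assume there that this derivative is continuous, and prove Theorem \ref{Sthm}.

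\begin{quote}
\textbf{Theorem B.} The cycle has least capacity if and only if $\int_{P(x)}\xi\,d\xi=0$ at every smooth point $x$.
\end{quote}

On a curve $P(x)=[-\partial G/\partial\mathbf n_-,\,\partial G/\partial\mathbf n_+]$, and we recover the classical condition. Both theorems depend on a replacement for Jenkins' interception argument, proved in Section \ref{inter}. That section also contains a uniqueness criterion and a version of Koebe's quarter theorem in $\C^d$.

Section \ref{hankel} treats the second question of Problem \ref{prob}, under the same assumptions as Theorem B. The answer is Theorem \ref{Hthm}.

\begin{quote}
\textbf{Theorem C.} The proportion of singular values of the normalized Hankel matrix that are not exponentially small is $\sigma=\int\vol(P\cap-P)\,dx\big/\int\vol P\,dx$. If $\sigma=1$, P\'olya's inequality is an equality for generic weights. If $\sigma<1$, it is strict for every weight.
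\end{quote}

An interval with barycenter zero is symmetric, but a triangle is not. Thus the first three properties in our list remain equivalent in all dimensions, while the fourth becomes strictly stronger. Every projective manifold of dimension at least two gives an example (Corollary \ref{fail}).

I do not prove that every class contains a tame minimizer; see Section \ref{concl}.

\section{Setup: spanning sets}\label{setup}
Let $X$ be a connected projective manifold of dimension $d$, let $D$ be an ample effective divisor, and put $U=X\setminus D$. The divisor takes the place of the point at infinity. Fix a compact, possibly empty, \emph{anchor set} $A\subset U$ and a class $\gamma\in H_d(U,A)$, with coefficients in any abelian group.

\begin{definition}
The class $\KK_\gamma$ consists of the compact sets $K$ with $A\subset K\subset U$ such that $\gamma$ lies in the image of $H_d(W,A)$ for every open $W\supset K$.
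\end{definition}

For example, let $U=\C$, $A=\{e_j\}$ and $\partial\gamma=\sum a_je_j$, where no nonempty proper subsum of the $a_j$ vanishes. Then $K\in\KK_\gamma$ exactly when one component of $K$ contains $A$, as in Chebotarev's original problem.

Let $s_D$ be the canonical section of $\mathcal O(D)$ and put $\psi=-\ln\|s_D\|$, for a metric of positive curvature $\omega=dd^c\psi$. Here $dd^c=\frac i\pi\partial\bar\partial$. Let $\L$ be the set of plurisubharmonic (psh) functions $u$ on $U$ with $u-\psi$ bounded. For $u\in\L$, the measure $\MA(u)=(dd^cu)^d/D^d$ has mass one and does not charge pluripolar sets. The Green's function of a compact set $K\subset U$ is
\[
G_K=\sup\{u\in\L:\ u\le0\text{ on }K\}\ge0 .
\]
If it is finite and continuous, then it belongs to $\L$ and $\MA(G_K)$ is carried by $K$.

\begin{definition}\label{tame}
A set $K\in\KK_\gamma$ is \emph{tame} if:
\begin{enumerate}
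\item $G=G_K$ is finite and continuous, and $K=\{G=0\}$;
\item $\mu=\MA(G)$ is carried by a relatively open subset $M\subset K\setminus A$ that is a real-analytic totally real submanifold of dimension $d$;
\item $\gamma$ is represented by a chain $\Gamma$ in $K$ whose multiplicity at each $p\in M$, namely its image in $H_d(K,K\setminus p)$, is nonzero.
\end{enumerate}
\end{definition}

The first condition says that $K$ is regular and polynomially convex; the same is assumed in \cite{Ber}. The other two then hold whenever $K$ is the support of a subanalytic chain representing $\gamma$ and $A$ is the support of its boundary. Indeed, take for $M$ the totally real points of the open $d$-simplices. The rest of $K$ is a countable union of non-generic analytic submanifolds, hence pluripolar.

From now on $K$ is tame. A \emph{flat chart} at $p\in M$ is a system of holomorphic coordinates $z=x+iy$, $|z|<2$, centered at $p$, in which both $K$ and $M$ are $\{y=0\}$. We write $B=\{|z|<1\}$ and $z^2=\sum z_j^2$. Under a change of flat chart, $y$ transforms as a tangent vector to $M$, up to $O(|y|^2)$.

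\section{Capacity on an affine variety}\label{cap}
The Monge--Amp\`ere energy of $u\in\L$ is
\[
E(u)=\frac1{(d+1)D^d}\sum_{j=0}^d\int_U(u-\psi)\,(dd^cu)^j\wedge\omega^{d-j}.
\]
\begin{definition}
For any compact $F\subset U$ we put
\[
\I(F)=\sup\{E(u):\ u\in\L,\ u\le0\text{ on }F\},\qquad \Cp(F)=e^{-\I(F)}.
\]
\end{definition}
In particular $\I(K)=E(G)$. Up to constant factors, $\Cp^{(d+1)/d}$ is the transfinite diameter when $U=\C^d$ \cite{BB}, and $\Cp^2$ is the capacity of \cite{Ber} when $X$ is a curve and $D$ is a point.

We use four standard facts; see \cite{GuZe}, and \cite[Lemma 3.7]{DDL} for (P3). In them $u,v\in\L$.
\begin{enumerate}
\item[(P1)] $E$ is increasing, $E(u+c)=E(u)+c$, and $E(v)-E(u)\le\int(v-u)\MA(u)$.
\item[(P2)] If $w\le w'$ are locally bounded psh functions on an open set, then $(dd^cw)^d\le(dd^cw')^d$ on $\{w=w'\}$.
\item[(P3)] If $w$ is the largest psh minorant of $\min(u,v)$, then $\MA(w)$ is carried by $\{w=u\}\cup\{w=v\}$.
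\item[(P4)] If $u\ge v$ almost everywhere for $\MA(u)$, then $u\ge v$.
\end{enumerate}

For $w\in\L$ with $w\le G$, define the \emph{contact measure} $\mu[w]=\mathbf 1_{\{w=G\}}\MA(w)$. By (P2) it increases with $w$, and in particular $\mu[w]\le\mu$. Given $v\in\L$ and $\tau\in\R$, let $w_\tau$ be the largest psh minorant of $\min(G,v-\tau)$, and put $m_v(\tau)=\mu[w_\tau](U)$. Then $m_v$ is nonincreasing, and
\begin{equation}\label{mono}
w\in\L,\quad w\le\min(G,v-\tau)\quad\Longrightarrow\quad m_v(\tau)\ge\mu[w](U).
\end{equation}
The next formula belongs to the theory of test curves and weak geodesics \cite{RW,Da}. We include the short proof.

\begin{lemma}\label{cake}
For every $v\in\L$ we have $E(v)-E(G)=\int_\R\big(m_v(\tau)-\mathbf 1_{\tau<0}\big)\,d\tau$.
\end{lemma}
\begin{proof}
We have $w_{\tau'}-w_\tau\le0$ on $\{w_\tau=G\}$, and $w_{\tau'}-w_\tau\le\tau-\tau'$ on $\{w_\tau=v-\tau\}$. By (P1) and (P3),
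\[
E(w_{\tau'})\le E(w_\tau)+(\tau'-\tau)(m_v(\tau)-1)\qquad\text{for all }\tau,\tau'.
\]
So $E(w_\tau)$ is concave in $\tau$, with derivative $m_v-1$ almost everywhere. For $T>\sup|v-G|$ we have $w_{-T}=G$ and $w_T=v-T$. Integrate over $[-T,T]$.
\end{proof}

\section{The Chebotarev problem in higher dimension}
We need two preliminary statements. The first attaches a convex set to a psh function at a point of $M$, and is proved in Appendix \ref{appA}. We write $h_Q(y)=\max_{\xi\in Q}\xi\cdot y$.

\begin{lemma}\label{body}
Let $w$ be psh in a flat chart at $p$, with $w\le0$ on $\{y=0\}$ and $w(p)=0$. There is a nonempty compact convex set $Q\subset\R^d$ such that:
\begin{enumerate}
\item[(a)] for each $\e>0$, $\ w(x+iy)\le h_Q(y)+\e|y|$ near $p$;
\item[(b)] for each small $\rho>0$, $\ \max_{|x|\le\rho}w(x+iy)\ge h_Q(y)-|y|^2$ for all sufficiently small $y$.
\end{enumerate}
\end{lemma}

By (b), $Q$ is the smallest compact convex set satisfying (a). It is therefore a well-defined subset $Q_w(p)\subset T_p^*M$, which we call the \emph{normal body} of $w$. If $w(p)<0$ we put $Q_w(p)=\emptyset$. The normal body increases with $w$, and by (a) it is upper semicontinuous in $p$. We write
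\[
P(p)=Q_G(p).
\]
Since $G\ge0$, we have $0\in P(p)$.

The second statement is the only place where topology enters. It is proved in Section \ref{inter}.

\begin{proposition}[Interception]\label{JIP}
Let $F\in\KK_\gamma$ and $p\in M$. Let $w_1,\dots,w_k$ be psh on $U$, with $w_j\le0$ on $K$ and $w_j\le-\tau_j$ on $F$. If $\xi_j\in Q_{w_j}(p)$, $\lambda_j\ge0$ and $\sum\lambda_j\xi_j=0$, then $\sum\lambda_j\tau_j\le0$.
\end{proposition}

We also use peak functions. In a flat chart consider the psh function
\begin{equation}\label{theta0}
\theta_0(z)=\max_{a\in\R^d,\ |a|\le1/4}\big(|y|-\Re(z-a)^2\big)=|y|+|y|^2-\big(|x|-\tfrac14\big)_+^2 .
\end{equation}
It equals $-9/16$ on $K\cap\partial B$, and $G>0$ off $K$. Hence $\theta_0<CG-\frac12$ near $\partial B$ for large $C$, and
\begin{equation}\label{theta}
\theta=\max(\theta_0,CG-\tfrac12)\ \text{ in }B,\qquad \theta=CG-\tfrac12\ \text{ in }U\setminus B
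\end{equation}
defines a continuous function with $\theta/C\in\L$. On $K$ it is nonpositive, vanishes for $|x|\le\frac14$, and equals $-\frac12$ outside $B$.

\begin{definition}
A \emph{Schiffer variation} of $K$ is a family $K_t=\phi_t(K)$, where $\phi_t$ is the flow of a smooth vector field on $U$ with compact support disjoint from $K\setminus M$. We call $K$ \emph{stationary} if no such variation decreases the capacity to first order, that is, if always
\[
\liminf_{t\to0^+}\frac{\I(K_t)-\I(K)}t\le0 .
\]
\end{definition}

The sets $K_t$ belong to $\KK_\gamma$. For a smooth compactly supported vector field $Y$ on $M$, a \emph{variation along $iY$} is one whose field equals $iY$ on $M$. In a flat chart it satisfies $\phi_t(x)=x+itY(x)+O(t^2)$.

\begin{theorem}\label{main}
Let $K$ be tame, let $F\in\KK_\gamma$, and let $\Lambda<\I(F)-\I(K)$. Then some Schiffer variation satisfies
\[
\liminf_{t\to0^+}\frac{\I(K_t)-\I(K)}t\ge\Lambda .
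\]
In particular, $K$ has least capacity in $\KK_\gamma$ if and only if it is stationary.
\end{theorem}

\begin{proof}
Choose $v\in\L$ with $v\le0$ on $F$ and $E(v)-E(G)>\Lambda$. Fix $T>\sup|v-G|$ and a large integer $k$. Put
\[
\e=2T/k,\qquad \tau_j=-T+j\e,\qquad w_j=w_{\tau_j}\qquad(0\le j\le k).
\]
Then $w_0=G$, $w_j\le0$ on $K$, and $w_j\le-\tau_j$ on $F$.

Choose a compact $M_1\subset M$ with $\mu(M_1)>1-\e$. The maximum of finitely many functions $\theta/C$ from \eqref{theta} gives a continuous $\chi\in\L$ with $\chi\le G$ and $\chi=0$ on $M_1$. For some compact $M_2\subset M$, it is bounded above by a negative constant on $K\setminus M_2$.

\emph{Step 1: the vector field.} Fix $p\in M$. By Proposition \ref{JIP}, the convex hull of $\bigcup_jQ_{w_j}(p)\times\{\tau_j\}$ misses the ray $\{0\}\times[\e,\infty)$. The hull is compact, so there are $Y_p\in T_pM$ and $a\ge0$ with $\xi\cdot Y_p+a\tau<a\e$ on it. It contains $(0,-T)$, so $a>0$, and we may take $a=1$. Thus $Y=Y_p$ satisfies
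\begin{equation}\label{sep}
\xi\cdot Y<\e-\tau_j\qquad\text{for all $j$ and all }\xi\in Q_{w_j}(p).
\end{equation}
This condition is convex in $Y$, and it persists near $p$ by upper semicontinuity. A partition of unity gives a smooth compactly supported field $Y$ that satisfies \eqref{sep} on $M_2$. For $j=0$ the zero vector also satisfies \eqref{sep}, so that case holds on all of $M$.

Let $K_t$ be a variation along $iY$. Lemma \ref{body}(a) and compactness give, for small $t>0$,
\begin{equation}\label{push}
w_j\le-t(\tau_j-\e)\ \text{ on }\phi_t(M_2),\qquad G\le t(T+\e)\ \text{ on }K_t .
\end{equation}
Near a point where $w_j<0$, the first inequality follows from upper semicontinuity alone.

\emph{Step 2: a competitor for $K_t$.} Fix $\delta\in(0,1)$ with $\delta\max(d,2T)\le\e$. Put $u_0=G$ and $u_j=(1-\delta)w_j+\delta\chi$ for $j\ge1$. For small $t$,
\[
u_j\le-t(\tau_j-2\e)\quad\text{on }K_t .
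\]
For $j=0$ this is contained in \eqref{push}. For $j\ge1$ it follows on $\phi_t(M_2)$ from \eqref{push} and $\chi\le G$, while on the rest of $K_t$ the function $u_j$ is below a negative constant independent of $t$. Hence
\[
v_t=\max_j\big(u_j+t(\tau_j-2\e)\big)
\]
belongs to $\L$ and is nonpositive on $K_t$.

\emph{Step 3: its energy.} We have $\MA(u_j)\ge(1-\delta)^d\MA(w_j)$, and $u_j=G$ on $M_1\cap\{w_j=G\}$. Since $\mu[w_j]\le\mu$, \eqref{mono} yields
\[
m_{v_t}\big(t(\tau_j-2\e)\big)\ge(1-\delta)^d\mu[w_j](M_1)\ge m_v(\tau_j)-2\e .
\]
For $j=0$ the left side equals $1$. Apply Lemma \ref{cake} to $v_t$ and then to $v$, using that $m_{v_t}$ and $m_v$ are nonincreasing:
\[
\frac{\I(K_t)-\I(K)}t\ge-T-2\e+\e\sum_{j=1}^k\big(m_v(\tau_j)-2\e\big)\ge E(v)-E(G)-(3+4T)\e .
\]
The right side exceeds $\Lambda$ when $k$ is large.
\end{proof}

\section{Properties of cycles of minimal capacity}\label{prop}
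We now turn stationarity into a pointwise condition. We say that $K$ has \emph{continuous normal derivatives} if $P(x)$ depends continuously on $x\in M$ and, in flat charts,
\begin{equation}\label{N}
G(x+iy)=h_{P(x)}(y)+o(|y|)\qquad\text{locally uniformly in }x .
\end{equation}
On a curve this is automatic, by reflection. We assume it throughout this section. Put
\[
\PP=\{(x,\xi)\in T^*M:\ \xi\in P(x)\},\qquad d\nu=\kappa\,dx\,d\xi,\qquad \kappa=\frac{d!}{(2\pi)^dD^d}.
\]
For $w\in\L$ with $w\le G$, let $Z_w$ be the set of $(p,\xi)\in T^*M$ such that $w\ge\xi\cdot y+c|y|$ near $p$ for some $c>0$. It is open and independent of the charts. The case $w=G$ of the next lemma is the density formula of Bedford and Taylor \cite{BT}; see also \cite{BLMR}.

\begin{lemma}\label{density}
We have $\nu(Z_w)\le\mu[w](U)\le\nu\{(x,\xi):\xi\in Q_w(x)\}$. In particular $\nu(\PP)=1$.
\end{lemma}
\begin{proof}
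For a compact convex set $Q$, the measure $(dd^ch_Q(y))^d/D^d$ is $\kappa\,\vol Q\,dx$ on $\{y=0\}$. The measure $\mu[w]$ is carried by $M\cap\{w=0\}$. Near a point $p$ of this set, Lemma \ref{body}(a) and (P2) give $\mu[w]\le\kappa\,\vol Q^\e\,dx$, where $Q^\e$ is the $\e$-neighbourhood of $Q_w(p)$. So $\mu[w]$ has a density, which is at most $\kappa\,\vol Q_w(p)$ at each Lebesgue point $p$.

If $Q$ is a polytope with vertices in the fibre of $Z_w$ over $p$, then $w\ge h_Q(y)$ near $p$, with equality on $M$. By (P2) the density is at least $\kappa\,\vol Q$ near $p$. This gives the lower bound. Finally, by \eqref{N} the fibre of $Z_G$ over $x$ is $\inte P(x)$.
\end{proof}

\begin{theorem}\label{Sthm}
A tame set $K$ with continuous normal derivatives has least capacity in $\KK_\gamma$ if and only if it has the $S$-property
\begin{equation}\label{S}
\int_{P(x)}\xi\,d\xi=0\qquad\text{for all }x\in M .
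\end{equation}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $F\in\KK_\gamma$, and let $v\in\L$ be nonpositive on $F$. Define a bounded Borel function on $\PP$ by
\[
H(x,\xi)=\sup\{\tau:\ \xi\in Q_{w_\tau}(x)\}.
\]
By Lemmas \ref{density} and \ref{cake},
\begin{equation}\label{EH}
m_v(\tau)\le\nu\{H\ge\tau\},\qquad E(v)-E(G)\le\int_\PP H\,d\nu .
\end{equation}
Fix $x$ with $\vol P(x)>0$. By \eqref{S}, the origin is an interior point of $P(x)$. By Proposition \ref{JIP}, the concave envelope of $H(x,\cdot)$ is nonpositive at the origin. A supergradient $Y_x$ of the envelope at that point satisfies
\begin{equation}\label{HY}
H(x,\xi)\le\xi\cdot Y_x\qquad(\xi\in P(x)).
\end{equation}
Now \eqref{S} gives $\int_{P(x)}H\,d\xi\le0$. Hence $E(v)\le E(G)$, and $\I(F)\le\I(K)$.

\emph{Necessity.} We show that every variation along $iY$ satisfies
\begin{equation}\label{had}
\liminf_{t\to0^+}\frac{\I(K_t)-\I(K)}t\ge-\int_\PP\xi\cdot Y\,d\nu .
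\end{equation}
For a minimizer, \eqref{had} applied to $\pm Y$ gives \eqref{S}.

Take $T>\max_\PP|\xi\cdot Y|$, so that $G\le Tt$ on $K_t$ for small $t$. Fix $\tau\in[-T,T]$ and a point $(p,\xi)$ of the open set $Z^\tau=Z_G\cap\{\xi\cdot Y<-\tau\}$. Choose a small closed ball $Q$ about $\xi$ and a flat chart at $p$ so small that on $\overline B$
\[
G\ge h_Q(y)+c|y|,\qquad h_Q(Y(x))<-\tau,
\]
with $c>0$. Put
\[
u=\max\big(h_Q(y)+4Tt\,\theta_0,\ G-2Tt\big)\ \text{ in }B,\qquad u=G-2Tt\ \text{ elsewhere}.
\]
Near $\partial B$ we have $\theta_0<C|y|-\frac12$ for some $C$, so the second entry is the larger one there when $t$ is small. Thus $u\in\L$. For small $t$ we also have $u\le G$, and $u\le-t\tau$ on $K_t$. Moreover $Z_u$ contains $\{|x|<\frac14\}\times\inte Q$.

Taking maxima of finitely many such functions, we can make $Z_u$ contain any given compact subset of $Z^\tau$. By Lemma \ref{density}, for each $\e>0$ and all small $t$ there is therefore $u_\tau\in\L$ with
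\[
u_\tau\le G,\qquad u_\tau\le-t\tau\ \text{ on }K_t,\qquad\mu[u_\tau](U)\ge\nu(Z^\tau)-\e .
\]
For $\tau=-T$ we take $u_\tau=G$. Let $v_t=\max(u_\tau+t\tau)$, with $\tau$ in a finite grid of $[-T,T]$. Estimate $E(v_t)$ by \eqref{mono} and Lemma \ref{cake}, as in Step 3 above. On refining the grid and letting $\e\to0$, the left side of \eqref{had} is seen to be at least $-T+\int_{-T}^T\nu(Z^\tau)\,d\tau$. This equals the right side.
\end{proof}

\begin{example}\label{simplex}
Let $s_0,\dots,s_d$ be sections without common zero of an ample line bundle on $X$, and let $D$ be the divisor of $s_0\cdots s_d$. The set
\[
K=\{|s_0|=\dots=|s_d|\}
\]
is the inverse image of the unit torus under the finite map $[s_0:\dots:s_d]$. It supports the pulled-back cycle, whose class we call $\gamma$. By (P4), $G=(d+1)\max_j\ln|s_j|-\ln|s_0\cdots s_d|$. Off the ramification divisor there are flat coordinates with $y_j=\ln|s_j/s_0|$, and in them
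\[
G=(d+1)\max(0,y_1,\dots,y_d)-\sum y_j .
\]
Thus $K$ is tame and $P(x)$ is a simplex with barycenter zero. So $K$ has least capacity in $\KK_\gamma$.
\end{example}

\begin{example}
Let $X$ be toric, let the support of $D$ be the toric boundary, and let $P$ be the polytope of $D$. The unit torus has $G=h_P(\ln|z_1|,\dots,\ln|z_d|)$. It is minimal in its class exactly when $P$ has barycenter zero. For the anticanonical boundary of a toric Fano manifold, this is the Wang--Zhu criterion for a K\"ahler--Einstein metric \cite{WZ}.
\end{example}

\section{The interception property}\label{inter}
Jenkins' argument \cite{Je}, as generalized in \cite{Ber}, uses the fact that a competitor must meet the gradient lines issuing from $K$. Here a small normal disc replaces those lines, and the Runge property forces a competitor to meet a superlevel set containing it. Linking and holomorphic convexity were combined earlier by Alexander \cite{Al} and Shcherbina \cite{Sh}.

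If $\Psi$ is psh on $U$, then $W=\{\Psi<c\}$ is a Stein open set that is Runge in $U$. By Andreotti and Narasimhan \cite{AN}, $H_j(U,W;\Z)$ vanishes for $j>d$ and is torsion free for $j=d$. So $H_{d+1}(U,W)=0$ for all coefficients, and if $A\subset W$ then
\begin{equation}\label{runge}
H_d(W,A)\longrightarrow H_d(U,A)\quad\text{is injective.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{JIP}]
Normalize $\sum\lambda_j=1$ and suppose that $\bar\tau=\sum\lambda_j\tau_j>0$. Fix a flat chart at $p$, with $\theta_0$, $C$ and $\theta$ as in \eqref{theta0} and \eqref{theta}. Choose $\delta>0$ with $\delta(1+\max_F\theta)<\bar\tau$.

On a Stein manifold every psh function is a decreasing limit of smooth ones \cite{FN}. So there are smooth psh functions $\tilde w_j>w_j$ with $\tilde w_j<\delta/2$ on $K$ and $\tilde w_j<\delta-\tau_j$ on $F$. Put $\tilde w=\sum\lambda_j\tilde w_j$. For small $\rho>0$ the function
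\[
\hat w(z)=\sum_j\lambda_j\max_{a\in\R^d,\ |a|\le\rho}w_j(z+a)
\]
is psh and at most $\tilde w$ near $\overline B$, and it is nonpositive on $K\cap\overline B$. By Lemma \ref{body}(b), for small $y$,
\[
\hat w(iy)\ge\sum_j\lambda_j\,\xi_j\cdot y-|y|^2=-|y|^2 .
\]
Define
\[
\Psi=\max\big(\hat w+\delta\theta_0,\ \tilde w+\delta(CG-\tfrac12)\big)\ \text{ in }B,\qquad \Psi=\tilde w+\delta(CG-\tfrac12)\ \text{ elsewhere}.
\]
The second entry is the larger one near $\partial B$, so $\Psi$ is psh on $U$. Also $\Psi\le\tilde w+\delta\theta$. For some $r>0$ we obtain
\[
\Psi\le0\ \text{ on }K,\qquad\Psi<0\ \text{ on }F,\qquad\Psi(iy)\ge\tfrac\delta2|y|\ \text{ on }\Delta=\{iy:\ |y|\le r\}.
\]

Since $F\in\KK_\gamma$, the class $\gamma$ has a representative $\Gamma'$ in the open set $\{\Psi<0\}$, and $\Gamma'$ misses $\Delta$. Both $\Gamma$ and $\Gamma'$ lie in $W=\{\Psi<\delta r/2\}$. By \eqref{runge} they define the same class in $H_d(W,A)$.

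The set $W$ misses $\partial\Delta$. So $\Delta\cap W$ is a closed oriented submanifold of $W$, disjoint from $A$, and intersection with it is well defined on $H_d(W,A)$. The intersection number of $\Gamma'$ is zero. But $K$ meets $\Delta$ only at $p$, transversally, so the intersection number of $\Gamma$ is its multiplicity at $p$, up to sign. This is nonzero, a contradiction.
\end{proof}

Minimizers need not be unique. For instance, when the unit torus of a toric variety is minimal, so are its translates. Anchors can restore uniqueness, through a condition that is Hopf's lemma in the classical case.

\begin{proposition}\label{unique}
Let $K$ be tame, with continuous normal derivatives and the $S$-property. Suppose that $Q_w(x)\subset\inte P(x)$ for all $x\in M$ whenever $w\in\L$, $w\le G$ and $w<0$ on $A$. Then every minimizer $F\in\KK_\gamma$ with continuous Green's function has $G_F=G$.
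\end{proposition}
\begin{proof}
Take $v=G_F$ in \eqref{EH}. Since $E(v)=E(G)$, equality holds in \eqref{HY} for almost every $\xi$, for almost every $x$ with $\vol P(x)>0$. Suppose that $Y_x\ne0$ at such an $x$, and take $0<\tau<h_{P(x)}(Y_x)$. The closed set $Q_{w_\tau}(x)$ then contains $P(x)\cap\{\xi\cdot Y_x>\tau\}$, so it meets $\partial P(x)$. This is impossible, because $w_\tau\le-\tau$ on $A$.

Thus $H=0$ almost everywhere, and $m_v(\tau)=0$ for $\tau>0$. By Lemma \ref{cake}, $m_v(\tau)=1$ for $\tau<0$. Now (P3) and (P4) give $w_\tau=v-\tau$ for $\tau>0$ and $w_\tau=G$ for $\tau<0$. Letting $\tau\to0$ gives $v=G$.
\end{proof}

One form of Koebe's quarter theorem says that a segment has least capacity among the continua that join its endpoints. Here is the analogue in $\C^d$.

\begin{corollary}
Let $K\subset\R^d\subset\C^d$ be a convex body, $A=\partial K$, and $\gamma=[K]\neq0$. Every $F\in\KK_\gamma$ has transfinite diameter at least that of $K$. If equality holds and $G_F$ is continuous, then $F=K$.
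\end{corollary}

For complex coefficients the inequality can also be obtained from Hankel determinants, along the lines of \cite{Za,GZ}.

\begin{proof}
The set $K$ is regular and polynomially convex. By \cite[Theorem 1.1]{BLMR}, $\mu$ is carried by the real interior $M$ of $K$, and $\lim_{t\to0^+}G(x+ity)/t$ exists for $x\in M$. A real affine map close to the identity carries $K$ to a body lying between two dilates of $K$ about $x$, with ratios close to $1$. By affine invariance and monotonicity of Green's functions, the limit is therefore continuous and locally uniform. Since $G(\bar z)=G(z)$, we have $P=-P$, and Theorem \ref{Sthm} gives the inequality.

It remains to check the hypothesis of Proposition \ref{unique}. By \cite{BLM} (see also \cite[\S2]{BLMR}), every point outside $K$ lies on a curve $f(\zeta)=a+c\zeta+\bar c/\zeta$, $|\zeta|\ge1$, with $G\circ f=\ln|\zeta|$. Its boundary is a maximal inscribed ellipse, possibly degenerate, and so touches $A$.

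Let $w\le G$ be negative on $A$. Then $w$ is below a negative constant near $A$. The function $w\circ f-\ln|\zeta|$ is subharmonic and nonpositive. Since $|c|$ is bounded, it is below that constant on an arc of the unit circle whose length is bounded below independently of $f$. A harmonic measure estimate gives $w\le(1-\e)G$ on $\{G\le1\}$ for some $\e>0$. Hence $Q_w\subset(1-\e)P\subset\inte P$.

In the case of equality we thus have $G_F=G$, and $K=\mathrm{supp}\,\mu\subset F\subset\{G=0\}=K$.
\end{proof}

\section{Hankel determinants and minimal capacity}\label{hankel}
Let $K$ be tame with continuous normal derivatives, and let $\Gamma$ be a piecewise $C^1$ chain with complex coefficients. Let $\eta$ be a holomorphic $d$-form near $K$ that does not vanish identically near any point of $M$.

The polynomials of degree $n$ are replaced by $V_n=H^0(X,nD)$, viewed as functions on $U$. This space has dimension $N\sim D^dn^d/d!$, and $|f|\le\|f\|_Ke^{nG}$ for $f\in V_n$. Take a basis $(p_j)$ that is orthonormal for $\int|f|^2e^{-2n\psi}\omega^d$. The Hankel determinant is
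\[
\mathcal H_n(\eta)=\det\Big(\int_\Gamma p_ip_j\,\eta\Big)_{i,j\le N}.
\]
Let $z_1,\dots,z_N\in K$ maximize $\mathcal V_n=|\det p_i(z_j)|$, and let $L_j\in V_n$ be the corresponding Lagrange basis. Then $\|L_j\|_K=1$, so the Euclidean norm in this basis agrees with $\|\cdot\|_K$ up to a factor $\sqrt N$. We have
\[
|\mathcal H_n(\eta)|=\mathcal V_n^2\,|\det\BB_n(\eta)|,\qquad\BB_n(\eta)=\Big(\int_\Gamma L_iL_j\,\eta\Big)_{i,j\le N}.
\]
Berman and Boucksom \cite[Corollary A]{BB} proved that $\mathcal V_n^{1/nN}\to\Cp(K)$. The entries of $\BB_n$ are bounded, so we get P\'olya's inequality
\begin{equation}\label{polya}
\limsup_{n\to\infty}|\mathcal H_n(\eta)|^{1/2nN}\le\Cp(K).
\end{equation}
Let $r_n(\e)$ be the number of singular values of $\BB_n(\eta)$ that are at least $e^{-\e n}$, and put
\[
\sigma=\nu\{(x,\xi):\ \xi\in P(x)\cap-P(x)\}.
\]
Thus $\sigma=1$ exactly when every $P(x)$ with nonempty interior is symmetric about the origin.

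\begin{theorem}\label{Hthm}
\begin{enumerate}
\item For every $\e>0$ we have $\liminf_n r_n(\e)/N\ge\sigma$. Moreover $\lim_{\e\to0}\limsup_n r_n(\e)/N=\sigma$.
\item If $\sigma<1$, the inequality \eqref{polya} is strict.
\item If $\sigma=1$ and $\Omega\Subset U$ is an open neighbourhood of $K$, then \eqref{polya} is an equality for the form $a\eta$, for all $a$ in a dense $G_\delta$ subset of $H^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We count wave packets, in the manner of Landau \cite{La}. Let $S\subset M$ be a closed cube of side $\ell$ in a flat chart, where $\eta=b(z)\,dz$. Let $R$ be a finite union of closed cubes with $S\times R\subset Z_G$. For $k\in nR\cap\frac{2\pi}\ell\Z^d$ put
\[
e_k(z)=e^{-ik\cdot z}\varphi_n(z),\qquad\varphi_n(z)=(n/\pi)^{d/2}\int_Se^{-n(z-s)^2}ds .
\]
There are $(\nu(S\times R)+o(1))N$ such $k$. On real points $0\le\varphi_n\le1$, and $\varphi_n\to\mathbf 1_S$ almost everywhere. In general
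\begin{equation}\label{packet}
|e_k(z)|\le Cn^{d/2}\exp\big(k\cdot y+n|y|^2-n\,\mathrm{dist}(x,S)^2\big).
\end{equation}
Let $\chi$ be a cutoff function equal to $1$ near $S$, with support close to $S$. By \eqref{packet} and the definition of $Z_G$, we have $|e_k|\le e^{n(G-c)}$ on $\mathrm{supp}\,\bar\partial\chi$, for some $c>0$ and large $n$. Lemma \ref{local} gives $f_k\in V_n$ with
\[
f_k=\chi e_k+O(e^{-cn/2})\quad\text{on }K .
\]
We use finitely many boxes $S\times R$ at once, with disjoint cubes $S$ and disjointly supported cutoffs. Pairings between different cubes are then exponentially small.

We also need an elementary fact. By Parseval's identity, a Toeplitz matrix of size $O(N)$ whose symbol tends to $0$ in $L^2(S)$ has Hilbert--Schmidt norm $o(\sqrt N)$. All but $o(N)$ of its singular values therefore tend to $0$.

\emph{Lower bound in (1).} Choose boxes of total measure close to $\sigma$ such that $S\times(\pm R)\subset Z_G$. The zeros of $b$ in $M$ have measure zero, so we may also require $|b-b_0|\le|b_0|/2$ on each $S$, for a constant $b_0\ne0$.

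Up to the multiplicity of $\Gamma$ and an exponentially small error, $\int_\Gamma f_kf_{-k'}\,\eta$ equals $\int\chi^2\varphi_n^2\,b\,e^{-i(k-k')\cdot x}dx$. This is the Toeplitz matrix of the periodization of $\chi^2\varphi_n^2b$, which tends to $b$ in $L^2(S)$. The Toeplitz matrix of $b$ has all its singular values at least $\ell^d|b_0|/2$. So all but $o(N)$ singular values of our matrix are bounded below. Since $\|f_{\pm k}\|_K\le2$, the matrix $\BB_n$ has at least as many singular values above $n^{-C}$.

\emph{Upper bound in (1).} The open set $Z_G\cap\{-\xi\notin P(x)\}$ has measure $1-\sigma$. Near each of its points, separation gives a constant vector $Y$ with
\[
\xi\cdot Y+h_{P(x)}(Y)<0 .
\]
Choose boxes in this set, of total measure close to $1-\sigma$, so fine that one $Y$ serves for the product of $S$ with each cube of $R$.

Let $g\in V_n$. In $\int\chi e_kg\,\eta$, deform $x$ to $x+it\beta(x)Y$. Here $t>0$ is small and fixed, and the cutoff $\beta$ equals $1$ near $S$ and is supported in the interior of $\{\chi=1\}$. The integral is unchanged, by Stokes' theorem. By \eqref{N}, \eqref{packet} and $|g|\le\|g\|_Ke^{nG}$, the integrand is exponentially small on the whole new contour. Hence, for some $c'>0$,
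\[
\Big|\int_\Gamma f_kg\,\eta\Big|\le e^{-c'n}\|g\|_K\qquad\text{for all }g\in V_n .
\]
The Gram matrix of the $e_k$ in $L^2(S)$ is Toeplitz with symbol $\varphi_n^2\to1$. So $\|\sum\alpha_kf_k\|_K\ge c''|\alpha|$ for $\alpha$ in a subspace of codimension $o(N)$. The image of this subspace has dimension close to $(1-\sigma)N$, and $\BB_n$ has norm at most $e^{-c'n/2}$ on it. This proves (1).

Part (2) follows: a fixed proportion of the singular values is at most $e^{-c'n/2}$, and the others are $O(N)$.

\emph{Proof of (3).} Fix $\e>0$ and put $\lambda=e^{-2\e n}$. Choose a set of indices $I$ that maximizes $|\det\BB_I|\lambda^{-|I|}$, where $\BB_I$ is the principal submatrix of $\BB_n(\eta)$. Comparison with the empty set gives $|\det\BB_I|\ge\lambda^N$.

The Schur complement of $\BB_I$ is symmetric. By maximality, its principal minors of orders one and two are bounded by $\lambda$ and $\lambda^2$. So its entries are at most $\sqrt2\lambda$, and $\BB_n$ is within $\sqrt2N\lambda$ of a matrix of rank $|I|$. For large $n$ this gives $|I|\ge r_n(\e)=N-o(N)$.

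The polynomial $\det\big(\BB_n+\mathrm{diag}(t_j)_{j\notin I}\big)$ has $\det\BB_I$ as the coefficient of $\prod t_j$. Let $C$ be the constant of Lemma \ref{repr}. By Cauchy's inequality there are $t_j$ of modulus $e^{-Cn}/N$ at which this polynomial has modulus at least $e^{-(2\e+o(1))nN}$. By that lemma, the functional $f\mapsto\sum t_jf(z_j)$ on $V_{2n}$ equals $\int_\Gamma fa\,\eta$ for some $a$ with $\|a\|_\Omega\le1$. The perturbed matrix is therefore $\BB_n((1+a)\eta)$.

Since $\e$ was arbitrary, the homogeneous polynomial $q_n(a)=\det\BB_n(a\eta)$ of degree $N$ satisfies $\sup_{\|a\|\le2}|q_n|\ge e^{-o(nN)}$. The leading coefficient of $t\mapsto q_n(a_0+ta)$ is $q_n(a)$. So the supremum of $|q_n|$ over any ball of radius $r$ is at least $(r/2)^Ne^{-o(nN)}$. Each open set $\bigcup_{n\ge j}\{|q_n|>e^{-nN/j}\}$ is thus dense, and Baire's theorem completes the proof.
\end{proof}

\begin{corollary}\label{fail}
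If $K$ has least capacity, then $\sigma\ge2^{-d}$, and $\sigma=1$ when $d=1$. Every projective manifold of dimension $d\ge2$ has a divisor $D$ and a cycle of least capacity for which \eqref{polya} is strict for every $\eta$ as above.
\end{corollary}
\begin{proof}
A convex body with barycenter zero satisfies $\vol(P\cap-P)\ge2^{-d}\vol P$ \cite{MP}, and it is symmetric if $d=1$. Now apply Theorem \ref{Sthm}. For the last statement use Example \ref{simplex}, where $P$ is a simplex.
\end{proof}

On a surface that example has $\sigma=2/3$. Thus one third of the Hankel spectrum is exponentially small, although no change of cycle can improve the bound \eqref{polya}.

\section{Conclusion and further problems}\label{concl}
The classical $S$-property has two different extensions to higher dimension. Vanishing barycenters characterize the tame solutions of the Chebotarev problem. Central symmetry characterizes the cycles whose capacity governs generic Hankel determinants.

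\paragraph{Open questions.}
\begin{itemize}
\item For $d\ge2$, when does $\KK_\gamma$ contain a minimizer, and when is it tame? On curves, existence follows from Hausdorff continuity of the capacity \cite{Ch,Ber}. That argument uses a uniform estimate for Green's functions of continua, for which I know no substitute.
\item When $\sigma<1$, what is the exact rate of the Hankel determinants? The proof of Theorem \ref{Hthm} deforms the cycle differently for different $\xi$, which suggests an extremal problem in the cotangent bundle.
\item When $\sigma=1$, does equality in \eqref{polya} hold for every $\eta$, and not only for generic ones?
\end{itemize}

\appendix
\section{Proof of Lemma \ref{body}}\label{appA}
For small $\rho>0$ put $f_\rho(y)=\max_{|x|\le\rho}\big(w(z)-\Re z^2\big)$. By upper semicontinuity, $w-\Re z^2<-\rho^2/2$ when $|x|=\rho$ and $y$ is small. So $\max(w-\Re z^2,-\rho^2/2)$ extends, as a constant for $|x|>\rho$, to a bounded psh function on a tube $\{|y|<r_0\}$. Its supremum over real translations is $\max(f_\rho,-\rho^2/2)$. This function is psh and independent of $x$, hence convex.

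Since $f_\rho(0)=0$, the function $f_\rho$ is convex near $0$. Its germ $f$ at $0$ does not depend on $\rho$, because for small $y$ the points with $|x|$ bounded away from $0$ do not contribute to the maximum. Let $Q$ be the subdifferential of $f$ at $0$. Then
\[
h_Q(y)\le f(y)\le h_Q(y)+o(|y|).
\]
The left inequality and $-\Re z^2\le|y|^2$ give (b).

The right inequality gives $w\le h_Q(y)+o(r)$ on $\{|z|\le2r\}$ as $r\to0$. For $|x|\le r$ and a real unit vector $e$, consider the subharmonic function
\[
\zeta\longmapsto w(x+\zeta e)-h_Q(e)\,\Im\zeta
\]
on the upper half of the disc $|\zeta|\le r$. It is nonpositive on the diameter and at most $o(r)$ on the arc. The harmonic measure of the arc at $is$ is at most $4s/(\pi r)$. Hence $w(x+ise)\le(h_Q(e)+o(1))s$ for $0\le s\le r$, uniformly in $x$ and $e$. This is (a).\qed

\section{Two approximation lemmas}
\begin{lemma}\label{local}
Let $\chi\in C_c^\infty(U)$ and $c>0$. There is a constant $C$ with the following property for large $n$. If $e$ is holomorphic near $\mathrm{supp}\,\chi$ and $|e|\le e^{n(G-c)}$ on $\mathrm{supp}\,\bar\partial\chi$, then some $f\in V_n$ satisfies $|f-\chi e|\le Ce^{-cn/2}$ on $K$.
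\end{lemma}
\begin{proof}
Fix $n_0$ so that the metric on $n_0D-K_X$ induced by $\psi$ and $\omega$ has curvature at least $\omega$. H\"ormander's estimate \cite[Ch.~VIII]{De} gives a solution of $\bar\partial g=e\,\bar\partial\chi$, with values in $\mathcal O(nD)$, such that
\[
\int|g|^2e^{-2(n-n_0)G-2n_0\psi}\,\omega^d\le Ce^{-2cn}.
\]
Then $f=\chi e-g$ belongs to $V_n$. On the neighbourhood $\{G<c/2\}$ of $K$, both $\|g\|_{L^2}$ and $\sup|\bar\partial g|$ are $O(e^{-cn/2})$. The interior estimate for $\bar\partial$ gives the same bound for $g$ on $K$.
\end{proof}

\begin{lemma}\label{repr}
Under the assumptions of Theorem \ref{Hthm}(3), there is a constant $C$ with the following property for large $n$. Every functional on $(V_{2n},\|\cdot\|_K)$ of norm at most $e^{-Cn}$ has the form $f\mapsto\int_\Gamma fa\,\eta$, with $a\in H^\infty(\Omega)$ and $\|a\|_\Omega\le1$.
\end{lemma}
\begin{proof}
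By finite-dimensional duality it suffices to find, for each $f\in V_{2n}$ with $\|f\|_K=1$, a function $a$ with $\|a\|_\Omega\le e^{O(n)}$ and $|\int_\Gamma fa\,\eta|\ge e^{-O(n)}$.

Since $\sigma>0$, there is a flat chart in which $G\ge c_0|y|$, with $c_0>0$, and $\eta=b\,dz$ with $b\ne0$. We have $|fb|\le e^{C_0n}$ on $\overline B$. Let $0\le\chi\le1$ be a cutoff with small support, equal to $1$ near $0$. There is $c>0$, independent of $f$, $n$ and $m$, such that
\[
e(z)=e^{-C_0n}\,\overline{(fb)(\bar z)}\,e^{-mz^2}
\]
satisfies the hypothesis of Lemma \ref{local} in degree $m$. Let $a\in V_m$ be the resulting function. Fix $r>0$ with $r^2\le c/4$ and $\chi=1$ on the real ball $|x|\le r$. Then
\[
\Big|\int_\Gamma fa\,\eta\Big|\ge c'e^{-C_0n-cm/4}\int_{|x|\le r}|fb|^2dx-C'e^{-cm/2}.
\]
A real ball is not pluripolar, so the maximum of $|f|$ on it is at least $e^{-O(n)}$. By Cauchy's estimate for $\nabla f$, the integral on the right is also at least $e^{-O(n)}$. Taking for $m$ a large fixed multiple of $n$ gives the required lower bound. Finally $\|a\|_K\le2$, so $\|a\|_\Omega\le2e^{m\sup_\Omega G}$.
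\end{proof}

\end{document}
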